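\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\ws}{{\square}}
\newcommand{\bc}{{\bullet}}
\newcommand{\bl}{{\blacklozenge}}
\newcommand{\bt}{{\blacktriangle}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\exc}{\mathrm{exc}}

\begin{document}
\title[Rewiring with any number of catalytic variables]{Order one equations with any number of catalytic variables: rewiring under an arbitrary policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rewiring bijection of Duchi and Schaeffer relates the derivation trees of an order one equation with one catalytic variable to a family of trees with a context-free specification. It is built on a planar matching. We prove that rewiring remains a bijection when this matching is replaced by any rule that selects a pearl in a subtree by looking at that subtree only. The bijection and the specification then extend to order one equations with any number of catalytic variables, and we determine exactly the difference operators for which the resulting parametrization holds.

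We also show that no necklace-preserving extension exists for systems with two differenced unknowns, or for equations of order two in two variables, however many vertices are marked.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Order one equations with several catalytic variables}
Let $\K$ be a field of characteristic zero and let $u=(u_1,\dots,u_d)$. A \emph{splitting} is a tuple $\Delta=(\Delta_1,\dots,\Delta_d)$ of linear operators on $\K[u]$ such that
\begin{equation}\label{eq:split}
P(u)-P(0)=u_1\,\Delta_1P+\dots+u_d\,\Delta_dP\qquad\text{for all }P\in\K[u].
\end{equation}
Given a polynomial $Q(v,w,u)$, where $w=(w_1,\dots,w_d)$, we study the equation
\begin{equation}\label{eq:main}
F=t\cdot Q(F,\Delta_1F,\dots,\Delta_dF,u).
\end{equation}
It has a unique solution $F\equiv F(t,u)$ in $\K[u][[t]]$, and we write $f=F(t,0)$.

For $d=1$ the only splitting is the divided difference, and~\eqref{eq:main} is the order one case of the equations of Bousquet-M\'elou and Jehanne~\cite{BMJ}. For $d\geq2$ there are many splittings. The simplest is the \emph{nested} one,
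\begin{equation}\label{eq:nested}
\Delta_iP=\frac{P(u_1,\dots,u_i,0,\dots,0)-P(u_1,\dots,u_{i-1},0,\dots,0)}{u_i}.
\end{equation}
In that case $F$ is algebraic by Popescu's nested approximation theorem~\cite{Popescu}, which gives no combinatorial information. Other splittings fall outside that theorem. For instance, the average of the two nested splittings in two variables involves both $F(t,u_1,0)$ and $F(t,0,u_2)$. In general $F$ is not algebraic (Section~\ref{sec:examples}).

We show that nevertheless $f$ does not depend on the splitting, and that
\begin{equation}\label{eq:f}
f=C_\ws-\sum_{i=1}^dC_{\bl_i}C_{\bt_i},\qquad\quad \frac{d}{dt}f=(1+C_\bc)\cdot Q(C).
\end{equation}
Here $C$ stands for $(C_\ws,C_{\bt_1},\dots,C_{\bt_d},C_{\bl_1},\dots,C_{\bl_d})$, and these series in $t$ are defined by the \emph{companion system}
\begin{equation}\label{eq:comp}
\left\{\begin{array}{rcl}
C_\ws&=&t\cdot Q(C),\\
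C_\bc&=&t\cdot(1+C_\bc)\cdot Q'_v(C),\\
C_{\bl_i}&=&t\cdot(1+C_\bc)\cdot Q'_{w_i}(C)\qquad(1\le i\le d),\\
C_{\bt_i}&=&t\cdot(1+C_\bc)\cdot Q'_{u_i}(C)\qquad(1\le i\le d).
\end{array}\right.
\end{equation}
Thus $f$ is algebraic, and $\frac{d}{dt}f$ is $\N$-algebraic in the sense of~\cite{BM} when $Q$ has coefficients in $\N$.

For $d=1$ these formulas come from the method of~\cite{BMJ}, see~\cite{S23}, and Duchi and Schaeffer~\cite{DS} proved them bijectively. Still with one variable, Banderier and Drmota~\cite{BD26} recently gave context-free grammars for positive linear systems of any order. For non-linear systems algebraicity is known~\cite{NY,Popescu}, but they are left open in~\cite{BD26}. Our aim is to extend the bijection of~\cite{DS} to every $d$, and to find where such extensions must stop.

\subsection{Policies and a bijective derivation}
In~\cite{DS} the vertices of a derivation tree are necklaces of pearls. Each $\bl$-pearl is matched with the first available $\bt$-pearl in clockwise direction around the tree. Rewiring replaces the edge leaving the $\bl$-pearl by an edge to its match, and it is inverted by a closure of planar maps. With several variables the pearls have colours, and the splitting dictates which colour is matched next. The matching then has crossings, and no closure is available.

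Our main result, Theorem~\ref{thm:main}, is that planarity is not needed. A \emph{policy} is any rule that selects one unmatched $\bt$-pearl in each subtree. For every policy and every number of colours, rewiring is a bijection onto an explicit class of \emph{companion trees}. For trees of excess zero this class consists of all companion trees without defects, whatever the policy. The inverse assembles the derivation tree from its leaves, and a count of edges shows that it cannot get stuck. The bijection of~\cite[Theorem~1]{DS} is the case of one colour and the clockwise policy.

Formulas~\eqref{eq:f} follow in Corollary~\ref{cor:f}. The method also gives something new for $d=1$: Theorem~\ref{thm:one} is a context-free specification that covers all excesses at once and parametrizes the whole series $F(t,u)$.

The hypotheses are sharp in several ways. Surjectivity fails if the selection depends on the $\bl$-pearl above the subtree (Proposition~\ref{pro:converse}). Condition~\eqref{eq:split} is necessary and sufficient for~\eqref{eq:f} to hold for all $Q$ (Theorem~\ref{thm:iff}). Finally, no necklace-preserving construction can give context-free specifications for all systems with two differenced unknowns, for all nested equations of order two in two variables, or for marked trees of unrestricted excess in two variables (Theorem~\ref{thm:no}).

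Necklaces, rewiring, companion trees and their root decomposition are taken from~\cite{DS}. A second policy is implicit in the couplings of Contat and Curien~\cite{CC} and Contat~\cite{Contat} for parking on random trees, see Section~\ref{sec:examples}. For other kinds of parking functions, a similar freedom in the choice of a rule was found by Chebikin and Pylyavskyy~\cite{CP} and by Nadeau~\cite{Nadeau}.

Section~\ref{sec:trees} defines the derivation trees and their rewiring. Section~\ref{sec:companion} proves the main bijection and derives the specifications. Section~\ref{sec:appli} treats examples, weights and general splittings, and Section~\ref{sec:no} contains the impossibility results.

\section{Wired $\cQ$-trees}\label{sec:trees}

\subsection{Coloured necklaces and policies}
A \emph{necklace} consists of a $\ws$-pearl followed by a word on the alphabet $\{\bc,\bl_1,\dots,\bl_d,\bt_1,\dots,\bt_d\}$. The index of a pearl is its \emph{colour}. The $\bc$- and $\bl$-pearls are called \emph{outgoing}. Let $\cQ$ be a family of necklaces, in which a word may occur several times under different names. Whenever generating functions (gf) are involved we assume that $\cQ$ is finite, and we set
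\[
Q(v,w,u)=\sum_{s\in\cQ}v^{|s|_\bc}\prod_{i=1}^d w_i^{|s|_{\bl_i}}u_i^{|s|_{\bt_i}}.
\]

A \emph{$\cQ$-tree} $\tau$ is a finite tree defined recursively. It has a root vertex, which is a copy of a necklace of $\cQ$, and a $\cQ$-tree $\tau_x$ hangs from each outgoing pearl $x$ of this vertex. The edge from $x$ to the root $\ws$-pearl of $\tau_x$ is \emph{black} if $x$ is a $\bc$-pearl and \emph{red} if $x$ is a $\bl$-pearl. We use the notation $\tau_x$ for every outgoing pearl of $\tau$. A \emph{subtree} always consists of a vertex and all its descendants, and $|\tau|$ is the number of vertices.

A \emph{wiring} of $\tau$ is an injective map $\mu$ that sends each $\bl_i$-pearl $x$ to a $\bt_i$-pearl of $\tau_x$. The $\bt$-pearls outside the image of $\mu$ are \emph{unmatched}, and the \emph{excess} $\exc(\tau)\in\N^d$ counts them by colour. A subtree of a wired tree is wired by restriction. In particular $\mu(x)$ is unmatched in $\tau_x$.

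A \emph{policy} is an arbitrary map $\sigma$ that assigns to each wired tree of non-zero excess one of its unmatched pearls, called its \emph{selected} pearl. A \emph{$\sigma$-tree} is a wired tree such that
\[
\mu(x)=\sigma(\tau_x)\qquad\text{for every $\bl$-pearl $x$.}
\]
By induction on the size, a $\cQ$-tree has at most one such wiring. So the class $\cF^\sigma_k$ of $\sigma$-trees of excess $k$ can be viewed as a class of $\cQ$-trees.

For $d=1$ a $\cQ$-tree has such a wiring if and only if each subtree below a red edge has more $\bt$-pearls than $\bl$-pearls. These are the non-negative $\cQ$-trees of~\cite{DS}, and only the wiring depends on $\sigma$. For $d\geq2$ the class itself depends on $\sigma$, because $x$ must have the colour of $\sigma(\tau_x)$.

\subsection{The catalytic specification}
Let $\iota:\N^d\setminus\{0\}\to\{1,\dots,d\}$ satisfy $k_{\iota(k)}>0$ for all $k$. It defines a \emph{monomial splitting}: $\Delta_iu^k=u^k/u_i$ if $k\ne0$ and $\iota(k)=i$, and $\Delta_iu^k=0$ otherwise. The nested splitting corresponds to $\iota(k)=\max\{i:k_i>0\}$. A policy \emph{follows} $\iota$ if the pearl $\sigma(\tau)$ always has colour $\iota(\exc(\tau))$.

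\begin{pro}\label{pro:cata}
If $\sigma$ follows $\iota$, then the gf $F=\sum_\tau t^{|\tau|}u^{\exc(\tau)}$ of $\sigma$-trees is the solution of Equation~\eqref{eq:main} for the monomial splitting defined by $\iota$.
\end{pro}
\begin{proof}
At the root vertex, a $\bc$-pearl carries any $\sigma$-tree and contributes $F$. A $\bt_i$-pearl contributes $u_i$. A $\bl_i$-pearl carries a $\sigma$-tree whose selected pearl has colour $i$, and uses up this pearl, so it contributes $\Delta_iF$.
\end{proof}

Thus $\sigma$-trees are the derivation trees of Equation~\eqref{eq:main}.

\subsection{The rewiring of a wired tree}
The \emph{rewiring} $\phi(\tau)$ of a wired tree is obtained by deleting the red edges, adding a \emph{blue} edge from each $\bl$-pearl $x$ to $\mu(x)$, and forgetting the root.

\begin{pro}\label{pro:tree}
The rewiring of a wired tree is a tree with the same necklaces.
\end{pro}
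\begin{proof}
By induction, $\phi(\tau_x)$ is a tree for each outgoing pearl $x$ of the root vertex. In $\phi(\tau)$ the root vertex is joined to each of these trees by exactly one edge.
\end{proof}

\section{Companion trees and their decompositions}\label{sec:companion}

\subsection{Companion trees and the main bijection}
A \emph{companion tree} is a finite unrooted tree whose vertices are copies of necklaces of $\cQ$, such that
\begin{itemize}
\item each edge is either black, from a $\bc$-pearl to a $\ws$-pearl, or blue, from a $\bl$-pearl to a $\bt$-pearl of the same colour;
\item each outgoing pearl carries exactly one edge, and each other pearl at most one.
\end{itemize}
A pearl without an edge is \emph{free}, and a free $\bt$-pearl is a \emph{defect}. A companion tree has no non-trivial automorphism. Indeed no edge can be reversed, so an automorphism fixes a vertex, hence its pearls, hence its neighbours. By Proposition~\ref{pro:tree}, $\phi(\tau)$ is a companion tree whose defects are the unmatched pearls of $\tau$.

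Fix a companion tree $T$. A \emph{block} of $T$ is a wired tree $\beta$, built on some of the vertices of $T$, such that every edge of $\phi(\beta)$ is an edge of $T$ and every red edge of $\beta$ ends at a $\ws$-pearl that is free in $T$. It is \emph{spanning} if it uses all the vertices. The spanning blocks are exactly the wired trees $\tau$ with $\phi(\tau)=T$.

A \emph{local policy} on $T$ is a map $\sigma$ that selects an unmatched pearl in each block of $T$ of non-zero excess. Every policy induces a local policy. A \emph{$\sigma$-block} is a block $\beta$ in which $\mu(x)=\sigma(\beta_x)$ for every $\bl$-pearl $x$. The \emph{exit} of a block $\beta$ is the outgoing pearl of $T$ defined as follows.
\begin{itemize}
\item If the root $\ws$-pearl of $\beta$ carries a black edge in $T$, the exit is the other end of this edge.
\item Otherwise, if $\exc(\beta)\neq0$ and $\sigma(\beta)$ carries a blue edge in $T$, the exit is the other end of this edge.
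\item In the remaining cases $\beta$ has no exit.
\end{itemize}
We say that $T$ is \emph{$\sigma$-balanced} if every $\sigma$-block without exit is spanning.

\begin{thm}\label{thm:main}
For every $d$, every family $\cQ$, every policy $\sigma$ and every $k\in\N^d$, rewiring is a necklace-preserving bijection between
\begin{itemize}
\item the class $\cF_k^\sigma$ of $\sigma$-trees of excess $k$,
\item and the class of $\sigma$-balanced companion trees with $k_i$ defects of colour $i$ for each $i$.
\end{itemize}
Every companion tree without defects is $\sigma$-balanced. Hence rewiring is a bijection between $\cF^\sigma_0$ and the class $\bC$ of all companion trees without defects.
\end{thm}

For example, let $T$ consist of a vertex $a$ of type $\bt_1\bt_2$ joined to vertices $b_1$ and $b_2$ of types $\bl_1$ and $\bl_2$. It has two spanning blocks, namely the paths $a,b_1,b_2$ and $a,b_2,b_1$, read from the leaf to the root. The pearl that $\sigma$ selects in the one-vertex tree $a$ decides which of them is a $\sigma$-tree.

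The theorem follows from three lemmas, in which $\sigma$ is any local policy on $T$.

\begin{lem}\label{lem:exit}
Exits have the following properties.
\begin{itemize}
\item[(i)] The exit of a block does not lie on a vertex of this block.
\item[(ii)] If $x$ is an outgoing pearl of a $\sigma$-block $\beta$, then $\beta_x$ is a $\sigma$-block with exit $x$.
\item[(iii)] If each outgoing pearl $x$ of a vertex $a$ is the exit of a $\sigma$-block $\beta_x$, then hanging these blocks from $a$ gives a $\sigma$-block.
\item[(iv)] If $\beta$ has no exit, then either $\sigma(\beta)$ is a defect, or $\beta$ is spanning and $T$ has no defects.
\end{itemize}
\end{lem}
\begin{proof}
The edge of $T$ at an outgoing pearl of $\beta$ belongs to $\phi(\beta)$. It therefore ends at a non-root $\ws$-pearl or at a matched $\bt$-pearl of $\beta$, which proves~(i).

Property~(ii) is clear if $x$ is a $\bc$-pearl. If $x$ is a $\bl$-pearl, then the root $\ws$-pearl of $\beta_x$ is free in $T$, and $\sigma(\beta_x)=\mu(x)$ is joined to $x$.

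For~(iii), the graph $\phi(\beta_x)$ is connected, avoids $a$ by~(i), and contains the other end of the edge at $x$. So the blocks $\beta_x$ lie in different components of $T-a$ and are disjoint. Set $\mu(x)=\sigma(\beta_x)$ for the $\bl$-pearls of $a$. The conditions for a $\sigma$-block then hold at $a$ by the definition of exits.

For~(iv), the root $\ws$-pearl of $\beta$ is free in $T$. If $\exc(\beta)\ne0$, then $\sigma(\beta)$ is a defect. If $\exc(\beta)=0$, then each pearl of $\beta$ either carries an edge of $\phi(\beta)$ or is a $\ws$-pearl that is free in $T$. Since $T$ is connected, $T=\phi(\beta)$.
\end{proof}

\begin{lem}\label{lem:nested}
If two $\sigma$-blocks of $T$ have a common vertex, then one is a subtree of the other.
\end{lem}
\begin{proof}
Call the blocks $\beta$ and $\beta'$, and argue by induction on $|\beta|+|\beta'|$. Let $a$ be a common vertex of minimal depth in $\beta$.

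Suppose first that $a$ is not the root of both blocks. The induction hypothesis applies to the subtrees of $\beta$ and $\beta'$ rooted at $a$. They have the same root, so they are the same block $\alpha$. If $\alpha$ were a proper subtree of both $\beta$ and $\beta'$, then by Lemma~\ref{lem:exit}(ii) the vertex carrying the exit of $\alpha$ would be the parent of $a$ in both. This contradicts the choice of $a$. Hence $\alpha=\beta$ or $\alpha=\beta'$, as required.

Suppose now that $a$ is the root of both, and let $x$ be an outgoing pearl of $a$. The other end of the edge of $T$ at $x$ lies in both $\beta_x$ and $\beta'_x$, so by induction one of these blocks is a subtree of the other. Both have exit $x$, which lies in neither of them, whereas a proper subtree of a $\sigma$-block has its exit inside that block. Hence $\beta_x=\beta'_x$ for all $x$, and $\beta=\beta'$.
\end{proof}

The inverse of rewiring is the following \emph{assembly procedure}. It maintains a forest of disjoint $\sigma$-blocks, initially empty. A vertex outside the forest is \emph{ready} if each of its outgoing pearls is the exit of a tree of the forest. In particular, vertices without outgoing pearls are ready at the start. As long as some vertex is ready, we pick one and hang the corresponding trees from it, as in Lemma~\ref{lem:exit}(iii). The procedure takes at most one step and one evaluation of $\sigma$ per vertex.

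\begin{lem}\label{lem:count}
When the assembly procedure stops, some tree of the forest has no exit.
\end{lem}
\begin{proof}
Let the final forest have $p$ trees and miss $q$ vertices. Contract $\phi(\beta)$ for each tree $\beta$ of the forest. This turns $T$ into a tree with $p+q$ vertices, so exactly $p+q-1$ edges are not contracted. Each edge has exactly one outgoing pearl.

Suppose that all $p$ trees have exits. The edge at the exit of $\beta$ enters $\beta$ from outside, so these exits give $p$ distinct edges that are not contracted. None of the $q$ missing vertices is ready, so each has an outgoing pearl that is not among these exits. This gives $q$ further edges that are not contracted, for a total of $p+q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\sigma$-trees with rewiring $T$ are the spanning $\sigma$-blocks of $T$. By Lemma~\ref{lem:nested} there is at most one. If there is one, every other $\sigma$-block is a proper subtree of it and has an exit, so $T$ is $\sigma$-balanced. Conversely, if $T$ is $\sigma$-balanced, the block given by Lemma~\ref{lem:count} is spanning. Finally, a tree without defects is $\sigma$-balanced by Lemma~\ref{lem:exit}(iv).
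\end{proof}

Take $d=1$, and let $\sigma$ select the first unmatched pearl in clockwise direction from the root. Then $\phi$ is the rewiring of~\cite{DS} with the root forgotten. It follows from~\cite[Theorem~1]{DS} that the $\sigma$-balanced trees are in this case the trees without internal defects.

One may try to let the selection depend also on the $\bl$-pearl that asks for it, for instance with some pearls looking clockwise and others counterclockwise. This already fails for one colour. The \emph{type} of a $\bl$-pearl is the pair formed by its necklace and its position on it.

\begin{pro}\label{pro:converse}
Let $d=1$, let $\cQ$ contain all words, and let $(\sigma_\theta)$ be policies indexed by the types $\theta$. Call a wired tree admissible if $\mu(x)=\sigma_\theta(\tau_x)$ whenever $x$ has type $\theta$. Rewiring maps the admissible trees of excess $0$ onto $\bC$ if and only if the $\sigma_\theta$ all agree on every admissible tree of positive excess.
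\end{pro}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, let $\beta$ be a smallest admissible tree on which the policies disagree. For each unmatched pearl $c$ of $\beta$, choose a type $\theta(c)$ with $\sigma_{\theta(c)}(\beta)\neq c$. In $\phi(\beta)$, join each $c$ to a pearl of type $\theta(c)$ on a new vertex. Attach to the other $\bc$-, $\bl$- and $\bt$-pearls of the new vertices necklaces with the empty word, the word $\bt$ and the word $\bl$ respectively. This gives a tree $T\in\bC$.

Suppose that $T=\phi(\tau)$ with $\tau$ admissible. The policies agree on the proper subtrees of $\beta$, so there is a local policy $\sigma$ on $T$ for which both $\beta$ and $\tau$ are $\sigma$-blocks. By Lemma~\ref{lem:nested}, $\beta=\tau_x$ for some pearl $x$. This is a $\bl$-pearl, since the root $\ws$-pearl of $\beta$ is free in $T$. With $c=\mu(x)$, the pearl $x$ has type $\theta(c)$, so $\sigma_{\theta(c)}(\beta)=c$. This is a contradiction.
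\end{proof}

\subsection{Capped trees and rooted companion trees}
We use the following rooted classes. A tree of $\bC_\ws$ is a tree of $\bC$ with a distinguished free $\ws$-pearl. A tree of $\bC_{\bt_i}$ is a companion tree with a single defect, of colour $i$. A tree of $\bC_\bc$ or $\bC_{\bl_i}$ obeys the rules defining $\bC$, except that one $\bc$-pearl or one $\bl_i$-pearl is free. In each case this pearl is the \emph{root}.

Fix a policy $\sigma$. A \emph{capped tree} is a $\sigma$-tree in which some unmatched pearls have received a \emph{cap}, the cap of a $\bt_i$-pearl being a tree of $\bC_{\bl_i}$. To rewire a capped tree, we rewire its $\sigma$-tree and join the root of each cap to its pearl by a blue edge.

\begin{lem}\label{lem:caps}
Rewiring is a bijection between capped trees and pairs $(T,\beta)$, where $T$ is a companion tree and $\beta$ is a $\sigma$-block that contains all the defects of $T$ and whose root $\ws$-pearl is free in $T$.
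\end{lem}
\begin{proof}
Given such a pair, the edges between $\beta$ and the rest of $T$ are blue edges at unmatched pearls of $\beta$. Cutting them leaves $\bl$-rooted trees without defects, which are the caps.
\end{proof}

\begin{thm}\label{thm:caps}
Rewiring gives necklace-preserving bijections
\begin{itemize}
\item between $\bC_\ws$ and the capped trees in which every unmatched pearl has a cap,
\item and between $\bC_{\bt_i}$ and the capped trees whose selected pearl has colour $i$ and is the only unmatched pearl without a cap.
\end{itemize}
\end{thm}
\begin{proof}
We must show that the rooted tree $T$ determines exactly one block $\beta$ in Lemma~\ref{lem:caps}. In the first case we need a $\sigma$-block with a prescribed root vertex. The subtree of $\phi^{-1}(T)$ at this vertex is one, and it is unique by Lemma~\ref{lem:nested}.

In the second case we need a $\sigma$-block that has a free root $\ws$-pearl and selects the defect. By Lemma~\ref{lem:exit}(iv), this means a $\sigma$-block without exit. One exists by Lemma~\ref{lem:count}. Two such blocks share the defect, and neither is a proper subtree of the other, so they are equal.
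\end{proof}

\subsection{The context-free specification}
Let $\bC^\circ$ be the class of trees of $\bC$ with a marked vertex. Write $\cQ[\bC]$ for the class of necklaces of $\cQ$ in which each $\bc$-pearl carries a tree of $\bC_\ws$, each $\bl_j$-pearl a tree of $\bC_{\bt_j}$, and each $\bt_j$-pearl a tree of $\bC_{\bl_j}$. For a letter $\ell\in\{\bc,\bl_i,\bt_i\}$, define $\cQ'_\ell[\bC]$ in the same way, but with one distinguished $\ell$-pearl left free.

\begin{thm}\label{thm:cfs}
The rooted companion trees have the context-free specification
\[
\bC_\ws\equiv\cQ[\bC],\qquad
\bC_\ell\equiv(1+\bC_\bc)\times\cQ'_\ell[\bC],\qquad
\bC^\circ\equiv(1+\bC_\bc)\times\cQ[\bC].
\]
In particular their gf solve System~\eqref{eq:comp}.
\end{thm}
\begin{proof}
As in~\cite[Theorem~3]{DS}, remove the vertex that carries the root or the mark, and root each component at the pearl that has been freed. The $\ws$-pearl of the removed vertex, unless it is the root, is free or carries a tree of $\bC_\bc$. The components can be chosen independently.
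\end{proof}

\begin{cor}\label{cor:f}
Let $\cF_0^{\sigma,\circ}$ be the class of trees of $\cF_0^\sigma$ with a marked vertex. For every policy there are necklace-preserving bijections
\[
\bC_\ws\equiv\cF_0^\sigma+\sum_{i=1}^d\bC_{\bl_i}\times\bC_{\bt_i},
\qquad\quad
\cF_0^{\sigma,\circ}\equiv(1+\bC_\bc)\times\cQ[\bC].
\]
In particular Formulas~\eqref{eq:f} hold for every monomial splitting.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:caps}, a tree of $\bC_\ws$ is a $\sigma$-tree with all its unmatched pearls capped. If the excess is not zero, remove the cap of the selected pearl and apply the second part of that theorem. This gives the first bijection. The second one combines Theorems~\ref{thm:main} and~\ref{thm:cfs}.
\end{proof}

\subsection{All excesses in one variable}
Let $d=1$, and let $y$ mark the unmatched pearls without a cap. The gf of capped trees is $F(t,C_\bl+y)$. By Theorem~\ref{thm:caps} we can write
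\[
F(t,C_\bl+y)=C_\ws+yY,\qquad (\Delta F)(t,C_\bl+y)=C_\bt+yZ,
\]
where $Y$ and $Z$ are series in $t$ and $y$. Let $R(a,b,c)$ be the sum of the terms of degree at least two in $(a,b,c)$ of the polynomial $Q(C_\ws+a,C_\bt+b,C_\bl+c)$.

\begin{thm}\label{thm:one}
For $d=1$, capped trees have a context-free specification. It is obtained by adding to System~\eqref{eq:comp} the two equations
\[
Y=C_\bt+(C_\bl+y)Z,\qquad\quad Z=t\,(1+C_\bc)\,\frac{R(yY,yZ,y)}{y^2}.
\]
Thus $F(t,C_\bl+y)$ is $\N$-algebraic, and $F(t,u)$ is recovered by setting $y=u-C_\bl$.
\end{thm}
\begin{proof}
The series $yY$ counts capped trees with at least one missing cap. Either the selected pearl has no cap, which gives $y(C_\bt+yZ)$, or it has one and another cap is missing, which gives $C_\bl\,yZ$. This is the first equation.

Let $\mathbf N$ be the class of companion trees that have at least two defects, all lying in a common $\sigma$-block. By Lemma~\ref{lem:nested}, the $\sigma$-blocks containing all the defects form a chain. We decompose a tree of $\mathbf N$ at each end of this chain.

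The block without exit given by Lemma~\ref{lem:count} selects a defect, and it is not a proper subtree of any $\sigma$-block. So it is the largest block of the chain, and the only one without exit. By Lemma~\ref{lem:caps}, $\mathbf N$ is therefore in bijection with the capped trees in which the selected pearl and at least one other unmatched pearl have no cap. Its gf is $y^2Z$.

Now remove the root vertex of the smallest block of the chain. Its $\ws$-pearl is free or carries a tree of $\bC_\bc$, and each of its $\bt$-pearls is a defect or carries a tree of $\bC_\bl$. By Lemma~\ref{lem:caps}, each $\bc$-pearl carries the rewiring of a capped tree, counted by $C_\ws+yY$. Each $\bl$-pearl carries the rewiring of a capped tree attached by its selected pearl, counted by $C_\bt+yZ$. Since there are at least two defects and the block is minimal, at least two pearls contribute defects. Conversely, any such choice gives a tree of $\mathbf N$ together with the smallest block of its chain. So the gf of $\mathbf N$ is also $t(1+C_\bc)R(yY,yZ,y)$.
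\end{proof}

\section{Examples, weighted extensions and the nested case}\label{sec:appli}

\subsection{Examples}\label{sec:examples}
\subsubsection{An extension of Tutte's formula}
Take $Q=(1+v)\prod_{i=1}^d(1+u_i)(1+w_i)$. All the series of System~\eqref{eq:comp} equal the gf $A=t(1+A)^{2d+1}$ of $(2d+1)$-ary trees. Hence $f=A-dA^2$ and $f'=(1+A)^{2d+2}$, and Lagrange inversion gives
\[
[t^n]f=\frac{d+1}{(dn+1)(2dn+1)}\binom{(2d+1)n}{n}\qquad(n\geq1).
\]
For $d=1$ this is Tutte's formula for non-separable planar maps, as derived in~\cite{DS}.

\subsubsection{Linear equations}
For $Q=u_1+\sum_iw_iP_i(u)$ we find $C_{\bl_i}=tP_i(C_{\bl_1},\dots,C_{\bl_d})$ and $f=tC_{\bl_1}$. Here Theorem~\ref{thm:main} reduces to the classical fact that a multi-type tree can be encoded by exploring its vertices in any order.

For $Q=1+u_1u_2v+w_1+w_2$ and a monomial splitting, the coefficient of $t^{k+2}u_1^{k-1}u_2^k$ in $F$ is the number of $j\in\{1,\dots,k\}$ with $\iota(j,j)=1$. As $\iota$ varies we obtain uncountably many series $F$, all with the same $f$. Only countably many of them are algebraic over $\mathbb Q(t,u)$.

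\subsubsection{Parking trees}
Let $d=1$, and view $\bt$-pearls as cars and $\bl$-pearls as parking spots. Include an arrival time for each car in the name of its necklace, and let $\sigma$ select the earliest unmatched car. Then $\mu(x)$ is the car that takes the spot $x$ in the sequential parking process. This is essentially the redirection of edges by which nearly parked trees are built from Cayley trees with labelled oriented edges in~\cite{CC}.

\subsection{Weights and general splittings}
Our bijections preserve necklaces, so necklaces may carry weights, and Corollary~\ref{cor:f} gives~\eqref{eq:f} for polynomials $Q$ with arbitrary coefficients. The policy can be weighted too. For each wired tree $\tau$ of non-zero excess, give its unmatched pearls $c$ weights $\pi(\tau,c)\in\K$ with sum $1$. Set $\pi(\tau)=\prod_x\pi(\tau_x,\mu(x))$, where $x$ runs over the $\bl$-pearls of $\tau$.

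\begin{pro}\label{pro:weights}
For every $T\in\bC$, the sum of $\pi(\tau)$ over all wired trees $\tau$ with $\phi(\tau)=T$ is $1$.
\end{pro}
\begin{proof}
Give a local policy $\sigma$ on $T$ the weight $\prod_\beta\pi(\beta,\sigma(\beta))$, where $\beta$ runs over the finitely many blocks of non-zero excess. These weights have sum $1$. The local policies for which a given spanning block $\tau$ is a $\sigma$-block have total weight $\pi(\tau)$. By Lemmas~\ref{lem:exit}--\ref{lem:count}, each local policy has exactly one spanning $\sigma$-block.
\end{proof}

This proves~\eqref{eq:f} combinatorially for all splittings of the form $\Delta_iu^k=\pi_i(k)u^k/u_i$. It suffices to put the weight $\pi_i(\exc(\tau))$ on the first unmatched $\bt_i$-pearl of $\tau$, and to repeat the proof of Proposition~\ref{pro:cata}. Averages of nested splittings have this form. The remaining splittings are covered by a computation in the style of~\cite{BMJ}, which also has a converse.

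\begin{thm}\label{thm:iff}
Let $\Delta_1,\dots,\Delta_d$ be any linear operators on $\K[u]$. The solution of~\eqref{eq:main} satisfies~\eqref{eq:f} for every polynomial $Q$ if and only if these operators form a splitting.
\end{thm}
\begin{proof}
Assume~\eqref{eq:split} and put $W_i=\Delta_iF$, so that $F=f+\sum_iu_iW_i$. Evaluate $Q$ and its derivatives at $(F,W,u)$, and let $S=1/(1-tQ'_v)$. Differentiating~\eqref{eq:main} with respect to $u_j$ and to $t$ gives
\[
W_j+\sum_i(u_i-tSQ'_{w_i})\,\partial_{u_j}W_i=tSQ'_{u_j},\qquad
f'+\sum_i(u_i-tSQ'_{w_i})\,\partial_tW_i=SQ .
\]
The fixed point equations $u_i=tSQ'_{w_i}$ have a solution $u=U$ in $(t\K[[t]])^d$. At this point both sums vanish. So the values of $F$, $S-1$, $u_i$ and $W_i$ at $U$ solve~\eqref{eq:comp}, and they are $C_\ws$, $C_\bc$, $C_{\bl_i}$ and $C_{\bt_i}$. Both formulas~\eqref{eq:f} follow.

Conversely, take $Q=P(u)+\sum_ia_iw_i$ with $a\in\K^d$, and let $D=\sum_ia_i\Delta_i$. Then $F=\sum_{n\ge0}t^{n+1}D^nP$, while $C_{\bl_i}=ta_i$ and $C_\ws=tP(ta)+\sum_iC_{\bl_i}C_{\bt_i}$. The first formula of~\eqref{eq:f} reads
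\[
\sum_{n\geq0}t^n(D^nP)(0)=P(ta).
\]
Applying it to $P$ and to $DP$ gives the polynomial identity $P(ta)-t\,(DP)(ta)=P(0)$. At $t=1$ this is~\eqref{eq:split} evaluated at the arbitrary point $a$.
\end{proof}

\subsection{Nested equations}
For the nested splitting, rewiring only the highest colours determines the whole series $F$. Let $F^{(j)}=F(t,u_1,\dots,u_j,0,\dots,0)$ and $W_j=\Delta_jF$. Treat $w_1,\dots,w_j,u_1,\dots,u_j$ as parameters in $Q$, and let $\Phi_j(t;w_1,\dots,w_j,u_1,\dots,u_j)$ be the algebraic series given by the first formula of~\eqref{eq:f} for the remaining $d-j$ colours.

\begin{cor}\label{cor:nested}
For the nested splitting we have $F^{(0)}=\Phi_0$ and, for $1\le j\le d$,
\[
F^{(j-1)}+u_jW_j=F^{(j)}=\Phi_j(t;W_1,\dots,W_j,u_1,\dots,u_j).
\]
In particular we recover the algebraicity of $F(t,u)$.
\end{cor}
\begin{proof}
The series $W_1,\dots,W_j$ do not involve $u_{j+1},\dots,u_d$, and the operators $\Delta_i$ with $i>j$ are linear over $\K[u_1,\dots,u_j][[t]]$. So~\eqref{eq:main} is a nested equation in the last $d-j$ variables with weights in this ring, and Corollary~\ref{cor:f} gives the identity.

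Suppose that $F^{(j-1)}$ and $W_1,\dots,W_{j-1}$ are algebraic. Since the $W_i$ are divisible by $t$,
\[
\Psi(y)=\Phi_j(t;W_1,\dots,W_{j-1},y,u_1,\dots,u_j)-F^{(j-1)}-u_jy
\]
is an algebraic power series in $t,u,y$. It is non-zero, as it equals $-u_jy$ at $t=0$. The constant coefficient of its minimal polynomial is then a non-zero polynomial in $t,u,y$ that is divisible by $\Psi$ as a power series. This polynomial vanishes at $y=W_j$, so $W_j$ and $F^{(j)}$ are algebraic.
\end{proof}

\subsection{Systems with one differenced unknown}\label{sec:sorts}
Consider a system $F_j=tQ_j(F_0,\dots,F_r,\Delta F_0,u)$, for $0\le j\le r$, with coefficients in $\N$ and a monomial splitting. Give each $\ws$- and $\bc$-pearl a \emph{sort} in $\{0,\dots,r\}$. The derivation trees of $F_0$ are the $\sigma$-trees in which black edges join pearls of equal sort and all $\ws$-pearls without a black edge have sort $0$. These conditions read the same on $\tau$ and on $\phi(\tau)$. So Theorem~\ref{thm:main} restricts to these trees, and the marked ones of excess zero have a context-free specification, with one class $\bC_\ws$ and one class $\bC_\bc$ for each sort.

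\section{Obstructions to further extensions}\label{sec:no}

\subsection{Three counterexamples}
For a general equation or system, we regard each monomial of the right-hand sides as a necklace. Call a class of derivation trees \emph{context-free} if it is in necklace-preserving bijection with a class that has a finite context-free specification. An \emph{$m$-marked} tree is a tree with a sequence of $m$ vertices, not necessarily distinct.

\begin{thm}\label{thm:no}
None of the following classes is context-free. In (b) and (c) the splitting is the nested one.
\begin{itemize}
\item[(a)] For any $m\geq0$, the $m$-marked derivation trees of $H(t,0)$ in the one-variable system
\[
G=t\bigl(u+u^3+(\Delta G)^2\bigr),\qquad H=t\bigl(u+\Delta G\cdot\Delta H\bigr).
\]
\item[(b)] For any $m\geq0$, the $m$-marked derivation trees of $F(t,0,0)$ in the order two equation
\[
F=t\bigl(u_1+\Delta_1\Delta_2F\cdot\Delta_1F+u_2\,(u_1+u_1^3+(\Delta_1\Delta_2F)^2)\bigr).
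\]
\item[(c)] The $1$-marked derivation trees, of all excesses together, of the order one equation
\[
F=t\bigl(u_1+u_1u_2\,\Delta_1F+u_2^3+(\Delta_2F)^2\bigr).
\]
\end{itemize}
\end{thm}

A finite polynomial system $y=P(x,y)$ is \emph{proper} if no $P_j$ has a constant term or a monomial that is a constant times a single unknown. A series is \emph{$\R_+$-algebraic} if it is a component of the solution without constant terms of a proper system with non-negative real coefficients. The gf of a context-free class, with one variable for each necklace, has this property (see~\cite{BM}).

We use the following consequence of the theorem of Banderier and Drmota~\cite{BD15} on positive systems. \emph{Let $B(z)$ be $\R_+$-algebraic with finite radius of convergence $\rho$. If $B(z)$ or $B(\rho)-B(z)$ is equivalent to $c(1-z/\rho)^\alpha$ as $z\to\rho^-$, with $c\ne0$, then $\alpha$ is a dyadic rational.} We shall produce exponents with denominator $3$ by a critical composition, of the kind known for block-weighted maps~\cite{FS}.

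\subsection{Limits of positive systems}
The next lemma lets us move the weights to critical values.

\begin{lem}\label{lem:limit}
Let $A(x,z)$ be $\R_+$-algebraic, where $x$ is a tuple of variables. Let $x^{(n)}$ be tuples of positive reals, and let $\lambda_n>0$ and $z_0>0$. Suppose that $A(x^{(n)},z_0)<\infty$ and that $\lambda_nA(x^{(n)},z)\to B(z)$ uniformly on $|z|\le z_0$. Then $B(z)-B(0)$ is $\R_+$-algebraic.
\end{lem}
\begin{proof}
We may assume that $B$ is not constant. Let $A=y_1$ in a proper non-negative system, and put $\tilde y=y-y|_{z=0}$. Expanding the system gives $\tilde y=J\tilde y+R(z,\tilde y)$. Here $J$ is a matrix over $\R_+[[x]]$ without constant terms, and $R$ is a tuple of polynomials in $(z,\tilde y)$ over $\R_+[[x]]$, each monomial of which contains $z$ or two unknowns. So $\tilde y=(I-J)^{-1}R$ is a proper system in the variable $z$, with coefficients in $\R_+[[x]]$. Discard the unknowns that are zero, and then those on which $\tilde y_1$ does not depend.

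Evaluate this system at $(x^{(n)},z_0)$, with values in $[0,\infty]$. All remaining unknowns and non-zero coefficients take positive values. They are finite, since $\tilde y_1$ is finite and depends on all of them. The series
\[
\tilde y_j(x^{(n)},z_0z)\big/\tilde y_j(x^{(n)},z_0)
\]
solve a proper system whose monomials do not depend on $n$. Setting $z=1$ shows that the coefficients of each equation have sum $1$, so they converge along a subsequence. Each Taylor coefficient of the solution of a proper system is a polynomial in the coefficients of the system. Hence the first component of the solution of the limit system is $(B(z_0z)-B(0))/(B(z_0)-B(0))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}
We first solve the weighted equation $G=\gamma u+\frac16u^3+\frac12(\Delta G)^2$. A derivation tree with $n_1$ leaves $u$ and $n_3$ leaves $u^3$ has excess $2-n_1+n_3$, so $G$ is a well-defined series in $\gamma$ and $u$. The companion system gives $C_\bl=C_\bt=U$ with $U=\gamma+U^2/2$. By Corollary~\ref{cor:f}, the series $g(\gamma)=G|_{u=0}$ satisfies
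\[
g=\frac{U^2}2-\frac{U^3}3,\qquad g'(\gamma)=U,\qquad\text{where }U=1-\delta,\quad\delta=\sqrt{1-2\gamma}.
\]
For $W=\Delta G$, the equation $g+uW=\gamma u+\frac16u^3+\frac12W^2$ becomes $(W-u)^2=(U-u)^2\bigl(1-\frac{u+2U}3\bigr)$. Since $W=\gamma+\cdots$, we get
\begin{equation}\label{eq:W}
W=u+(U-u)\sqrt{1-\frac{u+2U}{3}}.
\end{equation}
Expanding in $\delta$ gives $W=W_0+W_2\delta^2+W_3\delta^3+O(\delta^4)$, with
\[
W_0=u+\frac{(1-u)^{3/2}}{\sqrt3},\qquad W_2=-\frac{\sqrt3}{2}(1-u)^{-1/2},\qquad W_3=\frac{(1-u)^{-3/2}}{\sqrt3}.
\]

\medskip\noindent\emph{Case (a).}
Weight the necklaces of $G$ as above, and those of $H$ so that $H=u+zW\Delta H$. With $h=H|_{u=0}$ this reads $h=u+(zW-u)\Delta H$. Substituting for $u$ the series that cancels $zW-u$ shows that $h$ is this series:
\[
h=z\,W(h).
\]
A derivation tree of $h$ is a binary tree with $n_1+n_3+1$ leaves and excess $1-n_1+n_3=0$. It therefore has $4n_1-1$ vertices, and the $m$-marked trees have gf $A_m=(4\gamma\partial_\gamma-1)^mh$.

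The function~\eqref{eq:W} is analytic and bounded for $|U|<9/8$ and $|u|\le1/2$. By Rouch\'e's theorem there is $z_0>0$ such that $h$ is analytic in $(U,z)$ for $|U|<9/8$ and $|z|<2z_0$. Since $|U|<1$ for $|\gamma|<1/2$, the series $A_m$ converges for $|\gamma|<1/2$ and $|z|\le z_0$. Moreover $h$ has an expansion $h=h_0+h_2\delta^2+h_3\delta^3+\cdots$, which converges for small $\delta$ uniformly on $|z|\le z_0$, with
\[
h_0=zW_0(h_0),\qquad h_j=\frac{zW_j(h_0)}{1-zW_0'(h_0)}\quad(j=2,3).
\]
We have $\partial_\gamma=-\delta^{-1}\partial_\delta$. Hence, as $\gamma$ increases to $1/2$, uniformly on $|z|\le z_0$,
\[
A_0\to h_0,\qquad A_1\to-4h_2-h_0,\qquad \delta^{2m-3}A_m\to c_mh_3\quad(m\ge2),
\]
with constants $c_m>0$.

Put $r=\sqrt{1-h_0}$. Then
\[
z=\frac{1-r^2}{1-r^2+r^3/\sqrt3},\qquad 1-zW_0'(h_0)=1-z+\frac{\sqrt3}2\,zr .
\]
The second expression is positive for $0<r\le1$. So $z$ increases from $0$ to $1$ with positive derivative as $h_0$ does, and $h_0,h_2,h_3$ are analytic along $[0,1)$. As $z\to1^-$,
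\[
1-z\sim r^3/\sqrt3,\qquad 1-h_0=r^2,\qquad h_2\sim-r^{-2},\qquad h_3\sim\tfrac23r^{-4}.
\]
The three limits above have non-negative coefficients and no constant term. By Pringsheim's theorem their radius of convergence is $1$, and their exponents are $2/3$, $-2/3$ and $-4/3$. So they are not $\R_+$-algebraic, and Lemma~\ref{lem:limit} proves~(a).

\medskip\noindent\emph{Case (b).}
For $F=H(u_1)+u_2G(u_1)$ we have $\Delta_1F=\Delta H$ and $\Delta_1\Delta_2F=\Delta G$. So this series solves the equation, with arbitrary weights on the five necklaces, and the weighted gf are those of~(a).

\medskip\noindent\emph{Case (c).}
Give the four necklaces the weights $z$, $x\varepsilon$, $\varepsilon^3/6$ and $\varepsilon^{-2}/2$, in this order. Consider a tree with $n_0,n_1,n_3,n_2$ copies of them and $k$ unmatched $\bt_2$-pearls. Its weight contains the factor $z^{n_0}\varepsilon^k$. From $n_2=n_0+n_3-1$ and $k=n_1+3n_3-2n_2$ we find that its size is
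\[
6n_0-n_1-5+2k .
\]
The number of marked trees grows at most exponentially with the size. Hence, for $x=1$ and small $z_0$, the gf of marked trees converges for small $\varepsilon$. As $\varepsilon\to0$ it tends, uniformly on $|z|\le z_0$, to the gf $B(z)$ of marked trees with $k=0$.

Let $E(x,z)$ count the unmarked trees with $k=0$. Such a tree has $n_0$ unmatched $\bt_1$-pearls, and $n_0\ge1$ by the size formula. So these are exactly the trees that can hang from a $\bl_1$-pearl. Apart from the one-vertex tree, each of them is a derivation tree of $g$ in which every leaf $u$ is replaced by the second necklace carrying another such tree. Therefore $E=z+g(xE)$.

At $x=1$ we have $\gamma=E$ and $z=\gamma-g(\gamma)=(1-\delta^3)/3$. Hence $U=1-(1-3z)^{1/3}$ and $E=U-U^2/2$. It follows that
\[
B=(6z\partial_z-\partial_x-5)E\,\big|_{x=1}=\frac{6z-EU}{1-U}-5E\;\sim\;\frac32\,(1-3z)^{-1/3}
\]
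as $z$ tends to the radius of convergence $1/3$. This exponent is not dyadic, and Lemma~\ref{lem:limit} proves~(c). \qed

\section{Conclusions}

Rewiring is bijective because each subtree decides by itself where it is attached. This holds for every policy and every number of catalytic variables, and it covers order one systems in which a single unknown is differenced. Theorem~\ref{thm:no} shows that a general necklace-preserving theory cannot include a second differenced unknown, or order two once there are two variables.

Some questions are not settled here. Theorem~\ref{thm:no} does not concern bijections that preserve only the size. It also says nothing about a single equation of higher order in one variable, which we have not treated. Finally, for $d=1$, Theorem~\ref{thm:one} reaches all excesses by means of caps, and we have not decided whether a marked vertex can replace them.

\end{document}
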